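\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\title[Half-arc-transitive graphs with a prescribed stabiliser]{The order of the smallest tetravalent half-arc-transitive graph with a prescribed vertex-stabiliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20B25, 05E18}
\keywords{graph, tetravalent, half-arc-transitive, vertex-stabiliser, concentric group}

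\begin{document}

\begin{abstract}
The vertex-stabilisers of tetravalent half-arc-transitive graphs are known to be exactly the non-trivial concentric $2$-groups. The order of the smallest graph with a given stabiliser $H$ has been found for a few small groups; for the dihedral group of order $8$ it is $10752$. We show that this order is typically exponential in a power of $|H|$. Every sufficiently large concentric group $H$ is the vertex-stabiliser of such a graph with at most $2^{5|H|(\log_2|H|)^2}$ vertices. For almost all $H$, every such graph has at least $2^{|H|^{\varepsilon}}$ vertices, where $\varepsilon>0$ is an absolute constant. The lower bound holds even if $H$ is only required to be the vertex-stabiliser in some half-arc-transitive group of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are simple and connected, and they are finite unless they are trees. Given a graph $\Gamma$ and a group $G\le\Aut(\Gamma)$, we call $\Gamma$ {\em $(G,\half)$-arc-transitive} when $G$ has one orbit on vertices, one on edges and two on arcs. If this holds with $G=\Aut(\Gamma)$, then $\Gamma$ is {\em $\half$-arc-transitive}. The study of these graphs goes back to Tutte \cite{Tutte} and Bouwer \cite{Bouwer}, and most of it concerns the least possible valence, which is four.

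Building on work of Glauberman \cite{Glaub}, Maru\v{s}i\v{c} and Nedela \cite{MarNed} described the vertex-stabilisers $G_v$ of tetravalent $(G,\half)$-arc-transitive graphs. They are $2$-groups of class at most $2$, called {\em concentric} groups. Which of them occur when $G$ is the full automorphism group remained open for a long time. After constructions for many particular groups \cite{ConMar,ConPotSpa,Mar05,Spiga,SpiXia,Xia,XZZ}, Zhou \cite{Zhou} proved that all non-trivial concentric groups occur.

For each such group $H$ one may therefore ask for the least order $\mu(H)$ of a tetravalent $\half$-arc-transitive graph with vertex-stabiliser isomorphic to $H$. The census \cite{PSV} gives $\mu(\ZZ_2)=27$, $\mu(\ZZ_2^2)=256$ and $\mu(\ZZ_2^3)=768$. For the dihedral group of order $8$, Poto\v{c}nik and Po\v{z}ar \cite{PP} proved that $\mu(\D_4)=10752$. They also showed that a non-abelian stabiliser forces the group to be non-solvable.

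The general constructions give enormous graphs. They use alternating groups of degree about $|H|$, often followed by a large cover. On the other hand, the best general lower bound that we know of, due to Spiga and Verret \cite{SpiVer}, has order of magnitude $|H|\log|H|$. It has thus been unclear whether graphs with non-abelian stabilisers must be so large, or whether the small ones have merely not been found. We show that, for almost all stabilisers, they must be.

\begin{theorem}
\label{the:main}
There is an absolute constant $\varepsilon>0$ such that the following hold for all sufficiently large $s$.
\begin{enumerate}
\item[(i)] Every concentric group $H$ of order $2^s$ satisfies $\mu(H)\le 2^{5s^2|H|}$.
\item[(ii)] For all but a proportion at most $2^{-s}$ of the isomorphism classes of concentric groups $H$ of order $2^s$, every tetravalent $(G,\half)$-arc-transitive graph with $G_v\cong H$ has at least $2^{|H|^{\varepsilon}}$ vertices.
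\end{enumerate}
In particular, $\log\log\mu(H)=\Theta(\log|H|)$ for almost all concentric groups $H$.
\end{theorem}

Some exceptions in (ii) are unavoidable, since $\mu(H)$ is bounded by a polynomial in $|H|$ when $H$ is abelian (Proposition~\ref{pro:abelian}). The constant $\varepsilon$ that our proof gives is very small, and we have not tried to optimise it.

Part (ii) also has a purely group theoretical meaning. By a lemma of Hall \cite{Hall}, an isomorphism between two subgroups of a finite group $H$ is induced by conjugation in $\Sym(H)$. Our proof shows that, even when $H$ is a $2$-group and the subgroups have index $2$, it can happen that no overgroup of order less than $2^{|H|^{\varepsilon}}$ induces the isomorphism.

The proof of (ii) uses neither computers nor the classification of finite simple groups. We follow a descending chain of centralisers in $G$ and show that the logarithms of the successive indices decay geometrically (Lemma~\ref{lem:chain}). As each of these indices is at least $2$, the first must be huge. The inequality for centralisers that we use is the one behind the measuring argument of Chermak and Delgado \cite{CheDel}. The decay follows from a generation property, which we prove for random concentric presentations (Proposition~\ref{pro:random}). For (i) we construct a cover with covering group a direct power of $\Alt_5$. Controlling automorphisms by the choice of a cover is an idea from \cite{PotSpi}, and our use of a minimal overgroup of $2$-power index follows \cite{Zhou}.

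\section{Preliminaries}

\subsection{Concerning concentric groups}
\label{sec:conc}

Intervals are intervals of integers, and groups act on the right. Let $s=d+h$ with $h\ge0$ and $d\ge 2h$. A {\em type} with these parameters is a sequence $c=(c_d,\ldots,c_{s-1})$ of polynomials
$$c_k=\sum_{i=h}^{k-h}c_{k,i}\,t^i\in\FF_2[t],$$
where $c_d\ne0$ if $h\ge1$. For $h=0$ the sequence is empty. We put $c_k=0$ for $k<d$. Writing $a_i=g^{-i}ag^i$ for $i\in\ZZ$, let
$$U(c)=\Big\langle a,g \;\Big|\; a^2=1,\ [a_0,a_k]=\prod_i a_i^{c_{k,i}}\ \ (1\le k<s)\Big\rangle,$$
and let $H(c)=\langle a_0,\ldots,a_{s-1}\rangle$. The following result is from \cite{MarNed}. See also \cite{PotVer}, and see \cite[Section~3.2]{PSV} for this formulation.

\begin{theorem}
\label{the:MN}
The group $H(c)$ has order $2^s$, and the concentric groups of order $2^s$ are exactly the groups $H(c)$. If a tetravalent graph is $(G,\half)$-arc-transitive and $|G_v|=2^s$, then for some type $c$ there is an epimorphism $U(c)\to G$ which maps $H(c)$ isomorphically onto $G_v$.
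\end{theorem}

For an interval $I$, let $E_I=\langle a_i : i\in I\rangle\le U(c)$. If $|I|\le d$, then $E_I$ is elementary abelian of order $2^{|I|}$. We then identify it with the space of Laurent polynomials $x=\sum_{i\in I}x_it^i$ over $\FF_2$, with $a_i$ corresponding to $t^i$. For $x\ne0$, we write $\min x$ and $\max x$ for the least and the greatest exponent occurring in $x$. By echelon form, the function $\min$ takes exactly $n$ values on the non-zero elements of an $n$-dimensional subspace, and so does $\max$.

All commutators of $H(c)$ lie in the central subgroup $E_{[h,d)}$, so the commutator map of $H(c)$ is bilinear. Suppose that $x\in E_I$ and $y\in E_J$, where $|I|,|J|\le d$ and $\min I\le\min J$, and where $I\cup J$ lies in an interval of size $s$. Then
\begin{equation}
\label{eq:comm}
[x,y]=\sum_{i,j}x_iy_j\,t^ic_{j-i}.
\end{equation}
In particular, if $i=\min x$, $j=\max y$ and $k=j-i\ge d$, then
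\begin{equation}
\label{eq:lead}
[x,y]=t^ic_k+z'\in E_{[i+h,\,j-h]},
\end{equation}
where $z'$ depends only on $x$, $y$ and the $c_{k'}$ with $k'<k$.

\subsection{Concerning quotients and overgroups}

The group $U=U(c)$ is the HNN extension of $H=H(c)$ in which $g$ conjugates $H_0=E_{[0,s-2]}$ to $H_1=E_{[1,s-1]}$. It acts faithfully and $\half$-arc-transitively on a tetravalent tree $\cT$, with vertex-stabiliser $H$ (see \cite{Serre}). The vertices of $\cT$ are the cosets $Hx$, and the arcs $(Hx,Hgx)$ form a $U$-invariant orientation. The stabilisers in $H$ of an in-neighbour and of an out-neighbour of the vertex $H$ are $H_0$ and $H_1$, respectively.

If $X\le\Aut(\cT)$ acts freely, then $X$ is the fundamental group of $\cT/X$. Moreover, every automorphism of $\cT/X$ lifts to $\cT$, so that $\Aut(\cT/X)=N_{\Aut(\cT)}(X)/X$.

\begin{lemma}
\label{lem:over}
Let $s\ge5$, and let $X$ be a normal subgroup of finite index in $U$ which acts freely on $\cT$ with a simple quotient $\Gamma$. If $U/X\le B\le\Aut(\Gamma)$, then $B_v$ is a $2$-group, and each element of $B$ either preserves or reverses the orientation of $\Gamma$.
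\end{lemma}

\begin{proof}
Label the out-neighbours of $v$ by $1,2$ and its in-neighbours by $3,4$. As $H_0\neq H_1$, the group induced by $B_v$ on the neighbours contains $(1\,2)$ and $(3\,4)$. It is not $\Sym_4$, because the vertex-stabiliser in a $2$-arc-transitive group of a tetravalent graph has order dividing $2^4\cdot3^6$ (Gardiner \cite{Gar}). So it is a $2$-group preserving the partition $\{\{1,2\},\{3,4\}\}$. Both claims now follow from connectedness.
\end{proof}

We also need a special case of a theorem of Guralnick \cite{Gur}, which depends on the classification of finite simple groups.

\begin{theorem}
\label{the:Gur}
Let $S$ be a non-abelian finite simple group, and let $R<S$ have index a power of $2$. Then either $S=\Alt_{2^b}$ and $R\cong\Alt_{2^b-1}$ with $b\ge3$, or $S=\PSL_n(q)$ and $R$ is the stabiliser of a point or of a hyperplane.
\end{theorem}

\section{Proof of the main result}

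\subsection{A chain of centralisers}

Let $c$ be a type with $h\geq 1$, and let $m\ge1$ and $1\le L\le d$ be integers. The group
$$K=E_{[L-d,\,d)}$$
centralises $E_{[0,L)}$. Let $\cS$ be the set of all $K$-conjugates of $a_{-1},\ldots,a_{-m}$.

\begin{lemma}
\label{lem:chain}
Suppose that $N$ elements of $\cS$ generate a subgroup $M$ of $U(c)$ with $|M\cap E_{[0,L)}|=2^J>1$. If $G$ is a finite quotient of $U(c)$ in which $H(c)$ embeds, then
$$\log_2|G|\ge\exp\Big(\frac{J-1}{mN}\Big).$$
\end{lemma}

\begin{proof}
We work with images in $G$. For subsets $X,Y\subseteq G$ put
$$\psi(X)=\log_2|G:C_G(X)|,$$
$$\psi(X\mid Y)=\psi(X\cup Y)-\psi(Y)=\log_2|C_G(Y):C_G(Y)\cap C_G(X)|.$$
These numbers depend only on $\langle X\rangle$ and $\langle Y\rangle$, and they are invariant under simultaneous conjugation. The second expression shows that $\psi(X\mid Y)$ cannot decrease when $X$ is enlarged and cannot increase when $Y$ is enlarged. Hence
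$$\psi(X\cup X'\mid Y)=\psi(X\mid Y)+\psi(X'\mid X\cup Y)\le\psi(X\mid Y)+\psi(X'\mid Y).$$

Let $C_u=E_{[0,u)}$ and $\delta_u=\psi(a_u\mid C_u)$. Conjugation by $g$ shows that $\psi(E_I)$ depends only on $|I|$, and also that
$$\delta_{u+1}\le\psi(a_{u+1}\mid E_{[1,u]})=\delta_u.$$
For $u<d$, the element $a_{u-d}$ centralises $C_u$ but not $a_u$, since $c_d\ne0$. Thus $\delta_u\ge1$.

For $1\le r\le m$ we have
$$\psi(a_{-r}\mid C_u)\le\psi(E_{[-r,u)})-\psi(C_u)=\delta_u+\cdots+\delta_{u+r-1}\le m\delta_u.$$
If $u\le L$, then $K$ centralises $C_u$, so the same bound holds for every element of $\cS$. Therefore
\begin{equation}
\label{eq:cheap}
\psi(M\mid C_u)\le mN\delta_u\qquad(0\le u\le L).
\end{equation}

Choose $z_1,\ldots,z_J\in M\cap E_{[0,L)}$ whose maxima $u_j=\max z_j$ are strictly increasing, and let $S_i=\sum_{j\ge i}\delta_{u_j}$. For $j\ge i$, the group $C_{u_j}$ contains $C_{u_i}$ and $z_i,\ldots,z_{j-1}$. Also $\langle C_{u_j},z_j\rangle=C_{u_j+1}$. Adjoining the $z_j$ one at a time, we obtain
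$$\psi(M\mid C_{u_i})\ge\sum_{j\ge i}\psi(z_j\mid C_{u_j})=S_i.$$
By \eqref{eq:cheap}, $S_i\le mN(S_i-S_{i+1})$, and so $S_{i+1}\le e^{-1/(mN)}S_i$ for $i<J$. Since $S_J\ge1$ and $S_1\le\log_2|G|$, the lemma follows.
\end{proof}

\subsection{Random types}

We now show that Lemma~\ref{lem:chain} usually applies with $m$ and $N$ bounded and with $J$ proportional to $s$. As will be seen in Section~\ref{sec:count}, it suffices to consider $h$ close to $s/5$.

\begin{proposition}
\label{pro:random}
There are absolute constants $\eta>0$, $m$ and $N$ with the following property. Let $s$ be sufficiently large, let $|s-5h|\le\eta s$, and let $L=\lfloor h/20\rfloor$. Fix any $c_d\neq 0$, and choose $c_{d+1},\ldots,c_{s-1}$ independently and uniformly at random. Then, with probability at least $1-2^{-11s}$, some $N$ or fewer elements of $\cS$ generate a subgroup $M$ with $\dim(M\cap E_{[0,L)})\ge h/25$.
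\end{proposition}

Put
$$w=\lfloor\eta s\rfloor,\qquad m=\lceil 3/\eta\rceil,\qquad\sigma=\lfloor h/1000\rfloor,$$
so that $|d-4h|\le w$. Below, $O(w)$ denotes a quantity bounded in absolute value by a constant multiple of $w$, where the constant does not depend on $\eta$. There are boundedly many such terms. We fix $\eta$ so small that $w$ and all of these terms are less than $\sigma/10$, and then take $s$ large.

The next lemma says that suitable commutators almost fill an interval.

\begin{lemma}
\label{lem:fill}
Let $\Delta\subseteq(d,s)$ with $|\Delta|\ge w$. Let $I$ be an interval with $|I|\le d$ and $|I|\le k-2h+1+R$ for all $k\in\Delta$. Suppose that for $k\in\Delta$ and $1\le r\le m$ we have elements
$$z_{k,r}=t^{i(k,r)}c_k+z'_{k,r},$$
which lie in $E_I$ for every choice of $c$. Suppose also that $i(k,1),\ldots,i(k,m)$ are distinct fixed integers, and that $z'_{k,r}$ depends only on the $c_{k'}$ with $k'<k$. Then, with probability at least $1-2^{-w^2/4}$, the $z_{k,r}$ span a subspace of codimension less than $R+w$ in $E_I$.

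The same holds conditionally on any values of the $c_k$ with $k<\min\Delta$.
\end{lemma}

\begin{proof}
Reveal the $c_k$ in order of increasing $k$. Given $k\in\Delta$, let $W$ be the span of the $z_{k',r}$ with $k'<k$. Call $k$ {\em bad} if $W$ has codimension at least $R+w$ and $z_{k,1},\ldots,z_{k,m}$ are linearly dependent modulo $W$.

A non-trivial linear combination of $z_{k,1},\ldots,z_{k,m}$ has the form $fc_k+z'$, where $f$ is a non-zero Laurent polynomial and $z'$ is already known. It is therefore uniformly distributed on a coset of a subspace of $E_I$ of dimension $k-2h+1\ge|I|-R$. If $W$ has codimension at least $R+w$, the combination lies in $W$ with probability at most $2^{-w}$. So $k$ is bad with conditional probability at most $2^{m-w}$.

Suppose that the final span has codimension at least $R+w$. Then each $k$ that is not bad raises the dimension by $m$. Since $|I|/m\le w/2\le|\Delta|/2$, at least half of the elements of $\Delta$ are bad. This has probability at most $2^{|\Delta|}2^{(m-w)|\Delta|/2}\le2^{-w^2/4}$.
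\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:random}]
The proof has three steps. Each uses polynomials $c_k$ with larger indices than the step before, and is carried out conditionally on the earlier ones.

Say that an element has {\em weight at most $n$} if it is a product of at most $n$ elements of $\cS$. The set $\cS$ consists of involutions and is $K$-invariant. So if $x$ has weight at most $n$ and $y\in K$, then $[x,y]$ has weight at most $2n$.

\smallskip
{\em Step 1: elements of bounded weight in prescribed positions.}
For a real number $\lambda$, a {\em cluster at $\lambda$} is a $w$-dimensional subspace of $E_I$ consisting of elements of bounded weight, where $I$ is an interval lying within distance $O(w)$ of $\lambda h$. We produce clusters by two kinds of moves. Five moves will be made, and the $n$-th of them uses the set
$$\Delta=(d+(n-1)w,\,d+nw].$$

For a {\em right move}, take a cluster at $\lambda$ with $-1\le\lambda\le-1/8$. Choose $x_1,\ldots,x_m$ in it with distinct minima $i_r$, and put
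$$z_{k,r}=[x_r,a_{i_r+k}]\qquad(k\in\Delta).$$
As $i_r+k=(\lambda+4)h+O(w)$, we have $a_{i_r+k}\in K$. By \eqref{eq:lead}, Lemma~\ref{lem:fill} applies with $R=O(w)$ and with an interval $I$ whose ends are $(\lambda+1)h+O(w)$ and $(\lambda+3)h+O(w)$. So, outside an event of probability at most $2^{-w^2/4}$, the $z_{k,r}$ span a subspace of codimension $O(w)$ in $E_I$.

By bilinearity, each element of this span has the form $\prod_r[x_r,y_r]$ with $y_r\in K$. The bound on weights is thus multiplied by at most $2m$. Intersecting the span with $E_{I'}$, for suitable intervals $I'\subseteq I$ of size $O(w)$, gives a cluster at every point of $[\lambda+1.01,\lambda+2.99]$.

For a {\em left move}, take $x_1,\ldots,x_m\in E_{[0,d)}$ of bounded weight with distinct maxima $j_r=\lambda h+O(w)$, where $1/8\le\lambda\le3.01$. For example, these may be taken from a cluster at $\lambda$. Put $z_{k,r}=[a_{j_r-k},x_r]$. We have $a_{j_r-k}\in K$ because $L\le h/20$. The same argument gives a cluster at every point of $[\lambda-2.99,\lambda-1.01]$.

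To begin, consider the elements $[a_{-r},a_{d-r}]=t^{-r}c_d$ for $1\le r\le m$. They have weight at most $2$, and they allow a left move with $\lambda=(\max c_d)/h\in[1,3.01]$. This gives a cluster at $-0.9$ if $\lambda\le2$, and a cluster at $0.9$ otherwise. A move from $-0.9$ gives clusters at $0.9$ and $1/8$, while a move from $0.9$ gives clusters at $-0.9$ and $-1/8$. After three moves we therefore have clusters at both $1/8$ and $-1/8$. One more move from each of these gives clusters at
$$2.75,\qquad 2.8,\qquad -2.75,\qquad -1.75+\frac{\sigma}{2h}.$$
Their elements have weight at most $2(2m)^5$, and they depend only on the $c_k$ with $k\le d+5w$.

\smallskip
{\em Step 2: boundedly many elements generate a large subspace.}
Choose non-zero elements $x^*$ and $y^*$ in the clusters at $-2.75$ and $2.75$, respectively. Put
$$p=\min x^*+h,\qquad q=\max y^*-h,\qquad \kappa=q-p+h.$$
Then $p=-1.75h+O(w)$, $q=1.75h+O(w)$ and $\kappa=4.5h+O(w)$. The group $V=E_{[p,q]}$ is elementary abelian. By \eqref{eq:comm},
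$$\tau(v)=[v,y^*]\quad\text{and}\quad\tau'(v)=[x^*,v]$$
define linear maps $V\to V$. With $h'=\lfloor0.6h\rfloor$, let
$$P=[p,p+\sigma)\subseteq P^+=[p,p+h'),\qquad Q=(q-\sigma,q]\subseteq Q^+=(q-h',q].$$
We write $v|_I$ for the part of $v$ with exponents in $I$. Since $\kappa-d<h'$, the element $\tau(v)$ depends only on $v|_{P^+}$, and $\tau'(v)$ depends only on $v|_{Q^+}$.

Call the coefficients of $c_k$ at the last $h'$ exponents in $[h,k-h]$ its {\em top}, and those at the first $h'$ exponents its {\em bottom}. These two sets of exponents are disjoint. For $0\le o<\sigma$, equation \eqref{eq:comm} shows that $\tau(t^{p+o})|_{Q^+}$ is the top of $c_{\kappa-o}$, shifted onto $Q^+$, plus a linear function of the tops of the $c_k$ with $k<\kappa-o$. Likewise, $\tau'(t^{q-o})|_{P^+}$ is the shifted bottom of $c_{\kappa-o}$ plus a linear function of earlier bottoms.

Condition on the $c_k$ with $k\le\kappa-\sigma$. This fixes $\tau(t^i)$ for $i\notin P$ and $\tau'(t^j)$ for $j\notin Q$. By the triangular dependence just described, the $2\sigma$ vectors
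$$\tau(t^i)|_{Q^+}\quad(i\in P)\qquad\text{and}\qquad\tau'(t^j)|_{P^+}\quad(j\in Q)$$
are independent and uniformly distributed.

Let $w'=\lfloor\sigma/(4m)\rfloor$, and let $m'$ be a constant to be chosen below. The cluster at $-1.75+\sigma/(2h)$ lies in $E_P$. Choose linearly independent elements $v_1,\ldots,v_{m'}$ in it. We build two lists, $\cP$ and $\cQ$. Initially $\cP$ consists of $v_1,\ldots,v_{m'}$ and $\cQ$ is empty.

Starting from $v_1$, apply $\tau$ and $\tau'$ alternately. An output of $\tau$ is added to $\cQ$ if its restriction to $Q$ is outside the span of the restrictions to $Q$ of the members of $\cQ$. An output of $\tau'$ is added to $\cP$ under the corresponding condition on restrictions to $P$. Any other output is {\em rejected}, and we then start again from the next $v_i$. We stop when $|\cP|=\sigma-w'$, or when $m'$ rejections have occurred.

This process needs only the restrictions to $Q^+$ of the outputs of $\tau$, and the restrictions to $P^+$ of the outputs of $\tau'$. Reveal only these. The inputs to $\tau$ have linearly independent restrictions to $P$, and the inputs to $\tau'$ have linearly independent restrictions to $Q$. Hence each newly revealed vector is uniformly distributed, given all the previous ones.

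While the process runs we have $|\cQ|\le|\cP|<\sigma-w'$. So each output is rejected with conditional probability at most $2^{-w'}$. There are at most $2\sigma$ outputs, and so the probability of $m'$ rejections is at most $(2\sigma2^{-w'})^{m'}$. As $w'$ is at least a positive constant multiple of $s$, we can choose the constant $m'$ to make this at most $2^{-12s}$.

Outside this event, the group $M_0=\langle x^*,y^*,v_1,\ldots,v_{m'}\rangle$ contains $\sigma-w'$ elements of $V$ with independent restrictions to $P$. Thus there is a set $P'\subseteq P$ of size $\sigma-w'$ such that each $i\in P'$ is the minimum of some element $b_i\in M_0\cap V$. The set $P'$ and the $b_i$ depend only on the $c_k$ with $k\le\kappa$.

\smallskip
{\em Step 3: filling the interval $[0,L)$.}
Choose $y_1,\ldots,y_m$ in the cluster at $2.8$ with distinct maxima $j_r$, and put $M=\langle M_0,y_1,\ldots,y_m\rangle$. Let
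$$\Delta=\{k : j_r-k\in P'\text{ for all }r\}.$$
Then $|\Delta|\ge\sigma-O(w)-mw'\ge w$. Every $k\in\Delta$ is within $2\sigma$ of $4.55h$, so $\kappa<k<s$. Apply Lemma~\ref{lem:fill} to the elements
$$z_{k,r}=[b_{j_r-k},y_r]\in M,$$
with $I=[p+h,\max_r j_r-h]$ and $R=\sigma+O(w)$. Outside an event of probability at most $2^{-w^2/4}$, the subspace $M\cap E_I$ has codimension at most $2\sigma$ in $E_I$. The ends of $I$ are $-0.75h+O(w)$ and $1.8h+O(w)$, so $I$ contains $[0,L)$. Consequently
$$\dim(M\cap E_{[0,L)})\ge L-2\sigma\ge h/25.$$

The generators of $M$ together involve at most $N=2(2m)^5(2+m+m')$ elements of $\cS$, and we replace $M$ by the group which these elements generate. The total probability of failure is at most $6\cdot2^{-w^2/4}+2^{-12s}\le2^{-11s}$.
\end{proof}

\subsection{From types to isomorphism classes}
\label{sec:count}

A concentric group may have many types, and the lower bound has to hold for all of them. We deal with this by counting. The number of types with given $s$ and $h$ is at most $2^{\beta(h)}$, where
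\begin{equation}
\label{eq:beta}
\beta(h)=\sum_{k=d}^{s-1}(k-2h+1)=\frac{s^2}{10}-\frac{(s-5h)^2}{10}+\frac h2.
\end{equation}

\begin{lemma}
\label{lem:count}
For large $s$, there are at least $2^{s^2/10-9s}$ isomorphism classes of concentric groups of order $2^s$.
\end{lemma}

\begin{proof}
Take $h=\lfloor s/5\rfloor$, so that $\beta(h)\ge s^2/10$. Consider only the types in which
$$c_{d+e}=t^{p_e},\qquad p_e=h+\lfloor e(d-2h+3)/3\rfloor\qquad(0\le e\le3).$$
There are at least $2^{\beta(h)-4s}$ of them. The intervals $[p_e,p_e+h-1-e]$ cover $[h,d)$. Hence each of $a_h,\ldots,a_{d-1}$ equals a specified commutator $[a_i,a_j]$ with $0\le i<j<s$ and $d\le j-i\le d+3$.

Call such a type {\em non-degenerate} if $[x,y]\ne1$ for all non-zero $x\in E_{[0,h)}$ and $y\in E_{[d,s)}$ with $k=\max y-\min x\ge d$. For $k\le d+3$ this is automatic, since the $p_e$ are far apart and the leading monomial in \eqref{eq:lead} cannot cancel. For larger $k$, up to a shift, $[x,y]$ depends on only $2(k-d)$ free coefficients of $x$ and $y$. For each choice of these it vanishes with probability at most $2^{-(k-2h+1)}$. So the proportion of degenerate types is at most
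$$\sum_{k<s}2^{2(k-d)-(k-2h+1)}\le2^{3h-d}\le\frac12.$$

Now fix an abstract group $H$. We bound the number of non-degenerate types $c$ with $H(c)\cong H$, identifying $H(c)$ with $H$. There are at most $2^{3s}$ choices for $a_0$, $a_1$ and $a_{s-1}$. By non-degeneracy, these determine
$$A=C_H(a_0)=E_{[0,d)},\qquad A'=C_H(a_{s-1})=E_{[h,s)},\qquad Z=A\cap A'=E_{[h,d)}.$$
For $0\le i\le h$ they also determine
$$E_{[i,d)}=\{x\in A : |A':C_{A'}(x)|\le2^{h-i}\},$$
and symmetrically they determine $E_{[h,j]}$ for $d-1\le j<s$.

For each $i<h$, there are now at most $8$ choices for $a_i$ modulo $E_{[\min\{i+4,h\},d)}$. Similarly, for each $j\ge d$ there are at most $8$ choices for $a_j$ modulo $E_{[h,\max\{j-4,d-1\}]}$. These choices determine all $[a_i,a_j]$ with $d\le j-i\le d+3$, and hence the basis $a_h,\ldots,a_{d-1}$ of $Z$.

This information determines $c$. Indeed, $c_{s-1}=[a_0,a_{s-1}]$ is known. If $d\le k<s-1$ and the coset $a_{k+1}Z$ is known, then $c_k$ is found from $[a_1,a_{k+1}]=tc_k$. By non-degeneracy, $a_kZ$ is then the only coset in $A'/Z$ with $[a_0,a_k]=c_k$.

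So each isomorphism class arises from at most $2^{3s+6h}$ of the at least $2^{s^2/10-4s-1}$ non-degenerate types, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(ii)]
Call a type {\em good} if $|s-5h|\le\eta s$ and the conclusion of Proposition~\ref{pro:random} holds for it. By \eqref{eq:beta} and that proposition, for large $s$ the number of types that are not good is at most
$$s\,2^{s^2/10+s/2}\big(2^{-\eta^2s^2/10}+2^{-11s}\big)\le2^{s^2/10-10s}.$$
By Lemma~\ref{lem:count}, all but a proportion at most $2^{-s}$ of the isomorphism classes of concentric groups of order $2^s$ have only good types.

Let $H$ be a group in such a class, and let $\Gamma$ be a tetravalent $(G,\half)$-arc-transitive graph with $G_v\cong H$. By Theorem~\ref{the:MN}, $G$ is a quotient of $U(c)$ in which $H(c)\cong H$ embeds, and $c$ is good. Lemma~\ref{lem:chain} now gives
$$\log_2|V(\Gamma)|=\log_2|G|-s\ge\exp\Big(\frac{h/25-1}{mN}\Big)-s\ge2^{\varepsilon s}$$
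for a suitable absolute constant $\varepsilon>0$.
\end{proof}

\subsection{Constructing a graph with a prescribed stabiliser}

Let $c$ be any type with $s$ large, and write $H=H(c)$ and $U=U(c)$. Choose a prime $\ell$ with $2s\le\ell\le4s$, and put $n=\ell2^s$. Let $\Theta$ be the oriented graph on $\ZZ_\ell$ with arcs $(i,i+1)$ and $(i,i+2)$.

Let $H$ act on $\Omega=\ZZ_\ell\times H$ by right multiplication in the second coordinate. Label the two $H_0$-orbits in $\{i\}\times H$ by the two arcs with head $i$, and the two $H_1$-orbits by the two arcs with tail $i$. For each arc, let $g$ map the $H_0$-orbit with that label onto the $H_1$-orbit with that label, compatibly with the isomorphism $H_0\to H_1$. This defines a transitive action of $U$ on $\Omega$.

Let $F$ be a point-stabiliser in this action. Then $|U:F|=n$, the group $F$ acts freely on $\cT$, and $\cT/F\cong\Theta$. In particular, $F$ is free of rank $\ell+1$.

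\begin{lemma}
\label{lem:F}
Let $F<\tilde F\le\Aut(\cT)$ with $|\tilde F:F|$ finite.
\begin{enumerate}
\item[(a)] If $\tilde F$ preserves the orientation, then $\tilde F$ is vertex-transitive and $\ell$ divides $|\tilde F:F|$.
\item[(b)] If $|\tilde F:F|=2$, then $\tilde F$ is one of $\ell$ specific groups, each of which can be generated by $(\ell+5)/2$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vertex-stabilisers $\tilde F_v$ are finite. They are $2$-groups, since they preserve an orientation of in- and out-valence $2$. The $\tilde F$-orbit of $v$ is a union of $|\tilde F:F|/|\tilde F_v|$ orbits of $F$. So the $\tilde F$-orbits induce a partition of $\ZZ_\ell$ into cells whose sizes all have the same odd part. As $\ell$ is prime, either there is a single cell, and the claim holds, or all cell sizes are powers of $2$.

In the latter case some cell is a singleton $\{i\}$, because $\ell$ is odd. The out-neighbours of a union of cells again form a union of cells. Hence $\{i+1,i+2\}$ and $\{i+2,i+3,i+4\}$ are unions of cells, and so $\{i+2\}$ is a cell. Repeating this, we see that $\tilde F$ preserves every $F$-orbit on vertices. The four neighbours of any vertex of $\cT$ lie in different $F$-orbits, so $\tilde F_v=1$. Therefore $\tilde F=F$, a contradiction.

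(b) Here $\tilde F/F$ is generated by an involutory automorphism of the underlying graph of $\Theta$. An edge $\{i,i+1\}$ lies in two triangles and an edge $\{i,i+2\}$ lies in one, so this automorphism is one of the $\ell$ reflections of $\ZZ_\ell$.

Take its fixed vertex as the base point. As a spanning tree, take the invariant Hamilton path formed by edges $\{i,i+1\}$. A lift of the reflection permutes the corresponding $\ell+1$ free generators of $F$, up to inversion, with $(\ell+3)/2$ orbits. This lift and one generator from each orbit generate $\tilde F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(i)]
Let $\cW$ consist of the $\ell$ groups in Lemma~\ref{lem:F}(b) and the minimal overgroups of $F$ in $U$. There are fewer than $n$ groups of the second kind. Each of them is vertex-transitive by Lemma~\ref{lem:F}(a), so it is generated by a subgroup of $H$ and two further elements. Since $s+2\le(\ell+5)/2$, every member of $\cW$ can be generated by $(\ell+5)/2$ elements.

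Let $F_0$ be the core of $F$ in $U$, and regard $\Alt_5$ as a subgroup of $\Aut(\Alt_5)=\Sym_5$. There are at least $60^{\ell-1}$ epimorphisms $F\to\Alt_5$. At most $(n+\ell)120^{(\ell+5)/2}$ of them extend to a homomorphism from a member of $\cW$ to $\Sym_5$. At most $120n^2$ of them are trivial on $F_0$, because the group $F/F_0$, of order at most $n!$, has at most $\log_{60}n!$ normal subgroups with quotient $\Alt_5$. As $n\le\ell2^{\ell/2}$ and $s$ is large, there is an epimorphism $\varphi\colon F\to\Alt_5$ of neither kind.

Put $Y=F_0\cap\ker\varphi$, so that $F_0/Y\cong\Alt_5$. The action of $N_U(Y)$ on $F_0/Y$ extends $\varphi$, and hence $N_U(Y)=F$. Let $X$ be the core of $Y$ in $U$, and put
$$G=U/X,\qquad M=F_0/X,\qquad\Gamma=\cT/X.$$
Since $Y$ has $n$ conjugates, $M\cong\Alt_5^n$. The group $U$ permutes the simple factors of $M$ as it permutes $\Omega$. The stabiliser of one factor $M_1$ is $F$, and $F$ acts on $M_1$ through $\varphi$. It follows that $C_G(M)=1$ and that $M$ is the unique minimal normal subgroup of $G$.

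The graph $\Gamma$ covers $\Theta$, so it is simple. It is $(G,\half)$-arc-transitive with $G_v\cong H$, and
$$|V(\Gamma)|\le|G|\le60^nn!\le2^{5s^22^s}.$$
It remains to show that $G=\Aut(\Gamma)$. Suppose not, and let $B$ be a minimal overgroup of $G$ in $\Aut(\Gamma)$. By Lemma~\ref{lem:over}, the index $|B:G|=|B_v:G_v|$ is a power of $2$.

We claim that the action of $G$ on $M$ by conjugation extends to an action of $B$ on $M$ by automorphisms. If the core of $G$ in $B$ is non-trivial, then $M$ is its socle. So $M$ is normal in $B$ and the claim holds. Otherwise, let $D$ be a minimal normal subgroup of $B$, so that $B=DG$. If $D\cap G=1$, the claim follows by using the homomorphism $B\to B/D\cong G$.

Suppose then that $G$ is core-free in $B$ and that $D\cap G\ne1$. Now $M\le D$, so $D$ is a direct product of non-abelian simple groups, permuted transitively by $G$. Let $S$ be one of them. Since $D\not\le G$, the subgroup $R=S\cap G$ is proper in $S$. Its index divides $|D:D\cap G|=|B:G|$. By Theorem~\ref{the:Gur}, either $R\cong\Alt_{2^b-1}$ with $b\ge3$, or $R$ has a non-trivial abelian normal subgroup.

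As $R$ is subnormal in $G$, it follows that $G$ has a simple subnormal subgroup $R_0$, possibly of prime order, which is not isomorphic to $\Alt_5$. Then $R_0\cap M=1$. By Wielandt's theorem, a minimal normal subgroup normalises every subnormal subgroup. Hence $[R_0,M]\le R_0\cap M=1$, which contradicts $C_G(M)=1$. The claim is proved.

The lift of $B$ to $\cT$ therefore acts on $M$. Let $\tilde F$ be the stabiliser of $M_1$ in this lift. Since $U$ is transitive on the factors of $M$, we have $|\tilde F:F|=|B:G|$. Moreover, the action of $\tilde F$ on $M_1$ extends $\varphi$.

If $B$ preserves the orientation, then Lemma~\ref{lem:F}(a) shows that $\ell$ divides $|B:G|$, which is impossible. Otherwise, by Lemma~\ref{lem:over} and the minimality of $B$, the orientation-preserving subgroup of $B$ is $G$, and it has index $2$. Then $\tilde F\in\cW$, contrary to the choice of $\varphi$. Hence $G=\Aut(\Gamma)$.
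\end{proof}

\subsection{The exceptional stabilisers}

We finish by showing that the lower bound does not hold for every concentric group. The graphs below are a variant of the CPM graphs, whose automorphism groups were determined by Miklavi\v{c}, \v{S}parl and Wilson \cite{MSW}. We claim no novelty here, and give the short argument for completeness.

\begin{proposition}
\label{pro:abelian}
If $s\ge4$, then $\mu(\ZZ_2^s)\le3s\cdot7^s$.
\end{proposition}

\begin{proof}
Let $e_0,\ldots,e_{s-1}$ be a basis of $\ZZ_7^s$, and define $e_i$ for all $i\in\ZZ_{3s}$ by the rule $e_{i+s}=2e_i$. Consider the oriented graph on $\ZZ_7^s\times\ZZ_{3s}$ with arcs from $(x,i)$ to $(x\pm e_i,i+1)$. The translations, the sign changes of coordinates and the shift induced by $e_i\mapsto e_{i+1}$ generate a $\half$-arc-transitive group $G$ with $G_v\cong\ZZ_2^s$.

Any four consecutive vectors $e_i$ are independent. So in an $8$-cycle, the steps between any two consecutive levels sum to zero. The highest and the lowest pair of levels must then each carry at least four edges, and these two pairs are different. Hence the $8$-cycles are exactly the cycles through
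$$(x,i),\quad(x+2e_i,i),\quad(x+2e_i+2e_{i-1},i),\quad(x+2e_{i-1},i).$$
A directed $2$-path lies in one of them, and any other $2$-path lies in two. So every automorphism preserves or reverses the orientation. After multiplication by a power of the shift, it has the form $(x,i)\mapsto(f_i(x),\pm i)$.

The edges between levels $i$ and $i+1$ form $14$-cycles, one for each line $x+\langle e_i\rangle$. Thus $f_i$ is affine on each such line and agrees there with $f_{i+1}$. So all the $f_i$ equal a single map $f$, and $f(x+e_i)=f(x)\pm e_{i'}$. Here $i'=i$ if the orientation is preserved, and $i'=-1-i$ if it is reversed. Comparing the two routes from $x$ to $x+e_i+e_j$ shows that the signs do not depend on $x$, so $f$ is affine.

If the orientation is preserved, the automorphism therefore lies in $G$. If it is reversed, the relation $e_s=2e_0$ gives $2\equiv\pm4\pmod 7$, which is false.
\end{proof}

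Theorem~\ref{the:main} does not identify all the exceptions. In particular, it leaves open the growth of $\mu(\D_4\times\ZZ_2^{s-3})$, since these groups have $h=1$.

\end{document}
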